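# Exact Bernstein–von Mises thresholds and sup-norm adaptation in the Bayesian Cox model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ning and Castillo proved a joint Bernstein–von Mises theorem and a sup-norm contraction rate for histogram priors in the Cox model, assuming that the baseline hazard has Hölder smoothness β > 1/2. For the same priors we give a necessary and sufficient condition for the joint Bernstein–von Mises theorem, with no smoothness assumption, and we extend the sup-norm rate to all β ∈ (0,1]. We also solve the sup-norm adaptation problem that they left open. A single spike-and-slab prior satisfies the Bernstein–von Mises theorem at every bounded measurable log-hazard, and attains the minimax sup-norm rate for every β ∈ (0,m]. Here m is any integer fixed in advance.

## 1. Introduction

In the Cox model, an individual with covariate Z has hazard $e^{\theta'Z}\lambda(t)$. Write $\Lambda(t)=\int_0^t\lambda$. The joint Bernstein–von Mises (BvM) theorem says that the posterior of $(\theta,\Lambda)$, centred at the Cox–Breslow estimator, has the same Gaussian limit as that estimator. It implies that sup-norm credible bands for survival curves are asymptotically exact confidence bands.

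### Previous results

For priors on the hazard, the strongest result I know is Theorem 4 of Ning and Castillo [12]. It treats four histogram priors with $K\asymp(n/\log n)^{1/(2\beta+1)}$ bins and a compactly supported prior on θ. For a β-Hölder log-hazard with $1/2<\beta\le1$, it gives the joint BvM theorem, a BvM theorem for linear functionals, and the sup-norm rate $(\log n/n)^{\beta/(2\beta+1)}$. The authors write that β > 1/2 "seems to be unavoidable with the current proof techniques". They leave open whether spike-and-slab priors give adaptive sup-norm rates.

Earlier, Castillo [3] proved a BvM theorem for θ under Gaussian priors, with smoothness above 3/2. Kim [10] proved the joint theorem for conjugate neutral-to-the-right priors, which do not model the hazard rate. In the model *without covariates*, Castillo and van der Pas [8] gave sufficient conditions for the BvM theorem and non-adaptive sup-norm rates. For some priors their results cover all β > 0.

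Sup-norm adaptation by spike-and-slab priors is known in other models: see [9, 13] for white noise and [5] for conjugate Pólya trees. For non-conjugate log-density priors, Naulet [11] obtains the minimax rate when β > 1/2 and loses a factor log n when β ≤ 1/2.

### New results

1. For the four priors of [12], and $\log n\ll K\ll n/\log n$, Theorem 1 determines exactly when the joint BvM theorem holds, apart from one exceptional hazard for one prior. For three of the priors it holds at every bounded measurable log-hazard once $K\gg\sqrt n$. For independent gamma heights, $K=o(\sqrt n)$ is necessary.
2. All four priors attain the minimax sup-norm rate for every $\beta\in(0,1]$ (Theorem 2).
3. One prior, not depending on β, gives both the BvM theorem and the minimax sup-norm rate, with no logarithmic loss at low smoothness (Theorem 3).

The prior on θ need not have compact support.

### Method

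We study the *score evaluated at a posterior draw*, instead of expanding the likelihood at the truth. Given θ, the score is affine in λ, and two exact identities recover $(\theta,\Lambda)$ from it. No remainder quadratic in $\lambda-\lambda_0$ arises. Such remainders are what force β > 1/2 in [12].

We borrow the Laplace transform and change of variables argument of [7], multiscale summation from [4, 6], and Schwartz's consistency argument [15]. Always including the lowest levels in a spike-and-slab prior is due to Ray [13]. Rosa [14] uses a related infinitesimal change of variables to study BvM theorems and prior bias in white noise and density models.

## 2. Setting and results

### Model

We observe n independent copies of $(Y,\delta,Z)$, where $Y=T\wedge T^c$ and $\delta=1\{T\le T^c\}$. Given $Z\in\mathbb R^p$, with p fixed, the times $T$ and $T^c\in[0,1]$ are independent, and T has hazard $e^{\theta_0'Z}\lambda_0(t)$ on [0,1]. We assume throughout that:

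- Z is bounded and has a nonsingular covariance matrix;
- $P(T^c=1\mid Z)$ is bounded away from zero;
- $r_0=\log\lambda_0$ is bounded and measurable.

The parameter is $\eta=(\theta,r)$, with $\lambda=e^r$. For a measure ζ we write $\zeta(f)=\int f\,d\zeta$. Define
$$N(f)=\frac1n\sum_i\delta_if(Y_i),\qquad S_j^\theta(t)=\frac1n\sum_i1\{Y_i\ge t\}Z_i^{\otimes j}e^{\theta'Z_i}\quad(j=0,1,2).$$
Put $s_j=ES_j^{\theta_0}$, $\bar Z^\theta=S_1^\theta/S_0^\theta$ and $\bar z=s_1/s_0$. The log-likelihood is
$$\ell(\theta,r)=\sum_i\delta_i\theta'Z_i+nN(r)-n\int_0^1e^rS_0^\theta .$$

The Cox estimator $\hat\theta$ is the zero of $U(\theta)=n^{-1}\sum_i\delta_iZ_i-N(\bar Z^\theta)$. The Breslow estimator is given by $d\hat\Lambda=dN/S_0^{\hat\theta}$. The matrix $\mathcal I=\int(s_2-s_1s_1'/s_0)\,d\Lambda_0$ is positive definite.

Let $\mathbb V\sim\mathcal N(0,\mathcal I^{-1})$ be independent of a Brownian motion $\mathbb B$. For bounded b, put
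$$\mathbb G_b(t)=\int_0^tb\sqrt{\lambda_0/s_0}\,d\mathbb B-\mathbb V'\int_0^tb\,\bar z\,d\Lambda_0 .$$
We use the theorem of Andersen and Gill [2], which states that
$$\sqrt n(\hat\theta-\theta_0,\hat\Lambda-\Lambda_0)\Rightarrow(\mathbb V,\mathbb G_1)\quad\text{in }\mathbb R^p\times\ell^\infty[0,1].\tag{1}$$

### Basis

Fix an integer $m\ge1$. Let $\mathcal D_l$ be the partition of [0,1] into right-closed dyadic intervals of length $2^{-l}$. Let $\mathcal V_l$ be the space of functions that are polynomials of degree less than m on each of these intervals. Below, "polynomial" always means of degree less than m.

For $I\in\mathcal D_l$, let $\mathcal W_I$ be the m-dimensional space of functions in $\mathcal V_{l+1}$ that are supported in I and orthogonal to $\mathcal V_l$. Let $\Psi_l$ be the union of orthonormal bases of the spaces $\mathcal W_I$, $I\in\mathcal D_l$. We add an orthonormal basis of $\mathcal V_0$ to $\Psi_0$. This is Alpert's basis [1], and for m = 1 it is the Haar basis.

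For $l\ge1$, the set $\bigcup_{j<l}\Psi_j$ is an orthonormal basis of $\mathcal V_l$. Let $P_l$ be the orthogonal projection onto $\mathcal V_l$ for $l\geq 1$, and set $P_0=0$.

### Priors

The prior on θ has a fixed density that is continuous and positive at $\theta_0$. Independently, r is drawn from $\mathcal V_L$, where $K=2^L$ satisfies
$$K/\log n\to\infty,\qquad K\tau^2\to0,\qquad\tau:=\sqrt{\log n/n}.\tag{2}$$

The four *histogram priors* of [12] have m = 1 and heights $\lambda_1,\dots,\lambda_K$. Gamma laws are written with shape and rate, and all hyperparameters are fixed.

- **(IG)** The heights are independent Gamma$(\alpha_0,\alpha_1)$ variables.
- **(DG)** $\lambda_1\sim$ Gamma$(\alpha_0,\alpha_1)$ and $\lambda_k\mid\lambda_{k-1}\sim$ Gamma$(\alpha,\alpha/\lambda_{k-1})$.
- **(HG), (HL)** For $\psi\in\Psi_l$ and $l<L$, the variables $\langle r,\psi\rangle/\sigma_l$ are independent standard Gaussian, respectively standard Laplace. The sequence $\sigma_l$ is nonincreasing, and $\sigma_l\ge c2^{-l/2}$.

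Our adaptive prior allows any m.

- **(SS)** Take $K\asymp n/\log^2n$, $L_0=\lceil\sqrt{\log n}\,\rceil$ and $A>2$. Let φ be a positive density with Lipschitz logarithm, such as the Laplace or Cauchy density. The coefficients $\langle r,\psi\rangle$, $\psi\in\Psi_l$, are independent. For $l<L_0$ they have density φ. For $L_0\le l<L$ they are drawn from φ with probability $n^{-A}$ and are zero otherwise.

Write $\Pi$ for the prior and $\Pi_X$ for the posterior. Let $\mathbb P$ be the joint law of the data, drawn from the truth, and of $\eta\sim\Pi_X$. "Whp" means with $\mathbb P$-probability tending to one. Equivalently, the posterior probability tends to one in probability. Constants $c,C>0$ may depend on the true distribution and the hyperparameters, but not on n.

### Results

For $1/2<\gamma\le1$, call a bounded measurable function b *γ-regular* if, for every l, it is within $C2^{-\gamma l}$ in $L^1$ of a step function on $\mathcal D_l$. This class contains the γ-Hölder functions and the functions of bounded variation, and it is closed under products.

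Say that **BvM(b)** holds if the bounded-Lipschitz distance on $\mathbb R^p\times\ell^\infty[0,1]$ between the posterior law of
$$\sqrt n\Big(\theta-\hat\theta,\ \int_0^\cdot b\,d(\Lambda-\hat\Lambda)\Big)$$
and the law of $(\mathbb V,\mathbb G_b)$ tends to zero in probability. Thus BvM(1) is the joint BvM theorem. Evaluating at t = 1 gives the BvM theorem for the linear functional $\int b\lambda$.

Let $\mathcal J_K$ denote linear interpolation at the points $k/K$. Put
$$B_K=\|\Lambda_0-\mathcal J_K\Lambda_0\|_\infty,\qquad a_l=\min_{f\in\mathcal V_l}\|r_0-f\|_\infty .$$

**Theorem 1 (exact thresholds).**

(a) For (DG), (HG) and (HL), BvM(1) holds if and only if $\sqrt nB_K\to0$.

(b) For (IG), BvM(1) holds if $\sqrt nB_K\to0$ and $K=o(\sqrt n)$. Both conditions are necessary, unless $\lambda_0=\alpha_0/\alpha_1$ almost everywhere.

(c) Under the conditions in (a) or (b), the posterior of $\sqrt n(\theta-\hat\theta)$ converges to $\mathcal N(0,\mathcal I^{-1})$ in total variation, in probability. If also $\sqrt nK^{-\gamma}(\sqrt K\tau+a_L)\to0$, then BvM(b) holds for every γ-regular b.

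**Theorem 2 (sup-norm rate).** For each of the four histogram priors, whp
$$|\theta-\theta_0|+\|r-r_0\|_\infty\le C(\sqrt K\tau+a_L).$$

**Theorem 3 (adaptation and efficiency).** Consider the prior (SS).

(a) For every bounded measurable $r_0$, BvM(b) holds for all γ-regular b with $\gamma>1/2$. The total variation convergence in Theorem 1(c) also holds.

(b) Suppose that $T^c$ has no atom in [0,1) and that $r_0$ is β-Hölder for some $\beta\in(0,m]$. Then whp
$$|\theta-\theta_0|+\|r-r_0\|_\infty\le C(\log n/n)^{\beta/(2\beta+1)}.$$

The same rates follow for $\|e^{\theta'z}\lambda-e^{\theta_0'z}\lambda_0\|_\infty$, for each fixed z.

**Comparison with [12].** For m = 1 we have $B_K\le Ca_L/K\le C/K$. So the condition in Theorem 1(a) always holds when $K\gg\sqrt n$.

Suppose $r_0$ is β-Hölder with $0<\beta\le1$, and take the choice $K\asymp(n/\log n)^{1/(2\beta+1)}$ of [12]. Then $a_L\le CK^{-\beta}\asymp\sqrt K\tau$, and
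$$\sqrt nK^{-\gamma}(\sqrt K\tau+a_L)\le CK^{1/2-\gamma}\sqrt{\log n}\to0 .$$
Taking γ = 1 shows that $\sqrt nB_K\to0$ as well. Hence the sup-norm rate extends to all $\beta\in(0,1]$, and so do both BvM theorems for (DG), (HG) and (HL). For (IG) and a nonconstant hazard, the joint BvM theorem holds with this K exactly when $\beta\ge1/2$.

**The rate is minimax for every β > 0.** The standard construction, used in [12] for β > 1/2, applies unchanged. Take $h\asymp(\log n/n)^{1/(2\beta+1)}$, and let $r_j$ be $1/h$ disjoint smooth bumps of width h and height $ch^\beta$. The Kullback–Leibler divergence of the n-sample law at $r_j$ from that at $r=0$ is at most $Cn\|r_j\|_2^2\le Cc^2\log n$. For small c, the multiple testing bound [16, Theorem 2.5] gives a lower bound of order $h^\beta$.

## 3. Preliminaries

For histogram priors put $L_0=L$. Put $\kappa=K$ for (IG) and $\kappa=0$ for all other priors. Sections 3–5 use none of the extra conditions in Theorems 1 and 3.

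### The score

Define
$$\mu(dt)=\lambda(t)S_0^\theta(t)\,dt,\qquad\nu=N-\mu,\qquad\Delta=n^{-1}\nabla_\theta\ell(\theta,r).$$
The definitions give the exact identities
$$U(\theta)=\Delta-\nu(\bar Z^\theta),\qquad d\Lambda=\frac{dN-d\nu}{S_0^\theta}.\tag{3}$$
Let $\chi(x)=e^x-1-x$, so that $0\le\chi(x)\le x^2$ for $|x|\le1$. For $h=(u,g)$,
$$\ell(\eta+h)-\ell(\eta)=n\{u'\Delta+\nu(g)\}-\sum_i\int_0^{Y_i}\chi(u'Z_i+g)\,e^{\theta'Z_i}\,d\Lambda.\tag{4}$$
When u = 0, the last sum equals $n\mu(\chi(g))$.

The prior has a density π with respect to a measure that is invariant under translation by $\mathbb R^p\times\mathcal V_{L_0}$. Hence, for h in this space and any set G on which π > 0,
$$\int_Ge^{\ell(\eta+h)-\ell(\eta)}\frac{\pi(\eta+h)}{\pi(\eta)}\,d\Pi_X=\Pi_X(G+h)\le1.\tag{5}$$
The set G may depend on the data.

### Two basis estimates

Write $\|q\|_I=\sup_I|q|$. For a polynomial q, equivalence of norms gives $\int_I|q|\ge c|I|\,\|q\|_I$ and $\int_Iq^2\ge c|I|\,\|q\|_I^2$. Also $\|\psi\|_\infty\le C2^{l/2}$ for $\psi\in\Psi_l$. For a signed measure ζ, put $\zeta_l^*=\max_{\psi\in\Psi_l}|\zeta(\psi)|$.

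Let $I\in\mathcal D_l$ with $l\ge1$. The expansion of $q1_I$ has at most 2m terms at each level $j<l$, and their coefficients are bounded by $C2^{j/2}|I|\,\|q\|_I$. Thus
$$|\zeta(q1_I)|\le C|I|\,\|q\|_I\sum_{j<l}2^{j/2}\zeta_j^*.\tag{6}$$

Let b be γ-regular. Then $f=b1_{[0,t]}$ is γ-regular, uniformly in t. For $l\ge1$, the elements of $\Psi_l$ are orthogonal to step functions on $\mathcal D_l$, so $\sum_{\psi\in\Psi_l}|\langle f,\psi\rangle|\le C2^{-(\gamma-1/2)l}$. This is trivial for l = 0. The projections $P_L$ are also uniformly bounded on $L^1$. Therefore, for $0\le J\le L$,
$$|\zeta(P_Lf-P_Jf)|\le C\sum_{J\le l<L}2^{-(\gamma-1/2)l}\zeta_l^*,\qquad\|f-P_Lf\|_1\le CK^{-\gamma}.\tag{7}$$

### Facts about the data

By the Glivenko–Cantelli theorem, for each fixed bounded f, almost surely
$$\|S_j^{\theta_0}-s_j\|_\infty\to0,\qquad\sup_t\Big|N(f1_{[0,t]})-\int_0^tfs_0\,d\Lambda_0\Big|\to0.\tag{8}$$

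The following hold whp, uniformly over $|\theta-\theta_0|\le1$. We have $c\le S_0^\theta\le C$, and $S_j^\theta(t)$ is Lipschitz in θ, uniformly in t. The functions $S_0^\theta$, $1/S_0^\theta$ and the coordinates of $\bar Z^\theta$ are left-continuous step functions with bounded sup-norm and variation. So each of them is a finite sum
$$\sum_jc_j1_{[0,t_j]}\qquad\text{with}\quad\sum_j|c_j|\le C.\tag{9}$$

Since $-\nabla U(\theta)=N(S_2^\theta/S_0^\theta-\bar Z^\theta\bar Z^{\theta\prime})$, it follows from (1) and (8) that, whenever $\theta-\theta_0=o_{\mathbb P}(1)$,
$$U(\theta)=-(\mathcal I+o_{\mathbb P}(1))(\theta-\hat\theta).\tag{10}$$

Put $M(f)=N(f)-\int fS_0^{\theta_0}d\Lambda_0$. For deterministic f, the process $t\mapsto nM(f1_{[0,t]})$ is a martingale. Its jumps are bounded by $\|f\|_\infty$, and its predictable variation is $n\int_0^tf^2S_0^{\theta_0}d\Lambda_0\le Cn\|f\|_2^2$. Bernstein's inequality for martingales [17, Lemma 2.1] gives
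$$\mathbb P\Big(\sup_t|M(f1_{[0,t]})|\ge x,\ \int f^2S_0^{\theta_0}d\Lambda_0\le v\Big)\le2\exp\Big(-\frac{nx^2}{2(v+x\|f\|_\infty)}\Big).\tag{11}$$

**Lemma 1.** Whp, $\max_{l<L}M_l^*\le C\tau$, and $c/K\le N(I)\le C/K$ for all $I\in\mathcal D_L$. For each fixed bounded b,
$$\sup_t\big|M\big((1-P_L)(b1_{[0,t]})\big)\big|=o_{\mathbb P}(n^{-1/2}).$$

*Proof.* Since $\tau\|\psi\|_\infty\le C\sqrt K\tau\to0$, the first bound follows from (11) and a union bound. By (6), $|M(I)|\le C\tau/\sqrt K=o(1/K)$, which gives the bounds on $N(I)$.

If t lies in the cell $I\in\mathcal D_L$ with left endpoint $t_I$, then
$$(1-P_L)(b1_{[0,t]})=1_{[0,t_I]}(b-P_Lb)+b1_{(t_I,t]}-P_L(b1_{(t_I,t]}).$$
By Doob's inequality, the first term contributes $O_{\mathbb P}(n^{-1/2}\|b-P_Lb\|_2)=o_{\mathbb P}(n^{-1/2})$. The second contributes at most $C\tau/\sqrt K$ whp, by (11) with $f=b1_I$ and a union bound over cells. The third is a bounded polynomial on I, so it contributes at most $C\tau/\sqrt K$ by (6). Finally, $\tau/\sqrt K=o(n^{-1/2})$ by (2). ∎

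### Facts about histogram priors

Let $r_k$ be the value of r on the kth cell $I_k$. Up to constants, the log-density $\log\pi(r)$ is:

- for (IG), $\ \sum_k(\alpha_0r_k-\alpha_1e^{r_k})$;
- for (DG), $\ \alpha_0r_1-\alpha_1e^{r_1}+\alpha\sum_{k\ge2}(r_k-r_{k-1}-e^{r_k-r_{k-1}})$;
- for (HL), $\ -\sum_{l<L}\sum_{\psi\in\Psi_l}|\langle r,\psi\rangle|/\sigma_l$;
- for (HG), $\ -\frac12\langle r,Qr\rangle$, where $Q=\sigma_0^{-2}+\sum_{l=1}^{L-1}(\sigma_l^{-2}-\sigma_{l-1}^{-2})(1-P_l)$.

**Lemma 2.** Each histogram prior has the following properties.

(i) Lowering a nonnegative maximal $r_k$ by 1, or raising a nonpositive minimal $r_k$ by 1, decreases $\log\pi$ by at most C.

(ii) If $\|r\|_\infty\le R$, $\psi\in\Psi_l$ with $l<L$, and $\|t\psi\|_\infty\le1$, then
$$|\log\pi(r+t\psi)-\log\pi(r)|\le C_R|t|\,(2^{l/2}+\kappa2^{-l/2}).$$

*Proof.* (i) For the gamma priors, a bounded number of terms change. The linear terms change by O(1). Every exponential that increases has a nonpositive exponent before the move, so it increases by at most $e-1$.

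For (HL), the change is at most $C\sum_{l<L}2^{l/2}/(K\sigma_l)\le C$.

For (HG), each $P_l$ is an averaging operator. Hence $Qr\ge0$ at a nonnegative maximum of r, and $Qr\le0$ at a nonpositive minimum. The linear part of the change in $\log\pi$ is therefore nonnegative. The quadratic part has size at most $\sigma_{L-1}^{-2}/K\le C$.

(ii) For (IG), the change is at most $C_RK\|t\psi\|_1$. For (DG), it is at most $C_R|t|2^{l/2}$, because a Haar function has at most three jumps. For (HL), it is at most $|t|/\sigma_l$. For (HG), it is at most $\sigma_l^{-2}|t|(|\langle r,\psi\rangle|+|t|)$, and the bracket is at most $(R+1)2^{-l/2}$. ∎

For (SS), the bound in (ii) holds for $l<L_0$, since $\log\varphi$ is Lipschitz.

## 4. Localisation

**Lemma 3.** For all five priors, $\theta-\theta_0=o_{\mathbb P}(1)$.

*Proof.* Put $\tilde Z=(1,Z')'$. Under the parameter η, the bounded statistic $\tilde Z\,1\{Y=1\}$ has mean $F(\log\Lambda(1),\theta)$, where
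$$F(x)=E\big[\tilde Z\,P(T^c=1\mid Z)\exp(-e^{x'\tilde Z})\big].$$
The Jacobian of F is negative definite everywhere. Let $x_0=(\log\Lambda_0(1),\theta_0)$. For unit vectors v and $s\ge\epsilon$,
$$|F(x_0+sv)-F(x_0)|\ge v'\{F(x_0)-F(x_0+\epsilon v)\}\ge c_\epsilon>0.$$
Hoeffding's inequality now gives tests of $\eta_0$ against $\{|\theta-\theta_0|\ge\epsilon\}$ with uniformly exponentially small errors. By Fubini's theorem and Markov's inequality, there is $c'_\epsilon>0$ such that whp
$$\int_{|\theta-\theta_0|\ge\epsilon}e^{\ell(\eta)-\ell(\eta_0)}d\Pi\le e^{-c'_\epsilon n}.$$

For the denominator, fix $\epsilon'\in(0,1)$. Choose a dyadic step function f with $\|f\|_\infty\le\|r_0\|_\infty$ and $\|f-r_0\|_1\le\epsilon'$. On the set $E=\{|\theta-\theta_0|\le\epsilon',\ \|r-f\|_\infty\le\epsilon'\}$, (8) gives whp
$$n^{-1}|\ell(\eta)-\ell(\eta_0)|\le C\epsilon'+N(|f-r_0|)\le C'\epsilon' .$$

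We claim that $\Pi(E)\ge e^{-O(K\log n)}=e^{-o(n)}$. For the gamma priors, each successive height falls in the required range with conditional probability bounded below. For the other priors, it suffices that each of the mK coefficients is within $1/n$ of the corresponding coefficient of f. Each of these events has probability at least $n^{-C}$, because f has only finitely many nonzero coefficients. This proves the claim. Choosing $C'\epsilon'<c'_\epsilon$ finishes the proof. ∎

**Lemma 4.** For the histogram priors there is a constant R such that $\|r\|_\infty\le R$ whp.

*Proof.* Work on $\{|\theta-\theta_0|\le1\}$, where $\mu(I_k)\asymp e^{r_k}/K$ and $N(I_k)\asymp1/K$. We have
$$\ell(\theta,r\mp1_{I_k})-\ell(\theta,r)=n\{\mp N(I_k)-(e^{\mp1}-1)\mu(I_k)\}.$$
If $\pm r_k>R$ and R is large, this is at least $cn/K$. By (5) and Lemma 2(i), the event that $\pm r_k=\max_j(\pm r_j)>R$ and $|\theta-\theta_0|\le 1$ has posterior probability at most $Ce^{-cn/K}$. There are 2K such events, and $Ke^{-cn/K}\to0$ by (2). ∎

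## 5. Score bounds and the proof of Theorem 2

For (SS), the next lemma controls the score in every basis direction, including the directions whose coefficients have been set to zero.

**Lemma 5.** For all five priors, whp
$$\nu_l^*\le C(\tau+\kappa2^{-l/2}/n)\ \ (l<L),\qquad\max_{I\in\mathcal D_L}K\mu(I)\le C,\qquad|\Delta|\le C\tau.$$

*Proof.* Fix $\psi\in\Psi_l$ and a sign. Put $x=C_1(\tau+\kappa2^{-l/2}/n)$ and
$$G=\{\pm\nu(\psi)>2\tau\mu(\psi^2)+x\}.$$
For $t\in[\tau,2\tau]$ and large n we have $\|t\psi\|_\infty\le1$. So (4) gives
$$\ell(\theta,r\pm t\psi)-\ell(\theta,r)\ge n\tau x\quad\text{on }G.\tag{12}$$

For a histogram prior, apply (5) with $t=\tau$ and use Lemma 2(ii). For large $C_1$ this gives $\Pi_X(G\cap\{\|r\|_\infty\le R\})\le Cn^{-2}$.

For (SS), take t uniform on $[\tau,2\tau]$, independent of $\eta\sim\Pi$. Then $\langle r,\psi\rangle\pm t$ has a density bounded by $\tau^{-1}1_{[-1,1]}+C\varphi\le C\varphi/\tau$. The prior law of $\langle r,\psi\rangle$ dominates $n^{-A}\varphi(y)\,dy$. Hence the law of $(\theta,r\pm t\psi)$ is at most $Cn^{A+1}\Pi$. Averaging (12) over t gives
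$$e^{n\tau x}\int_Ge^\ell\,d\Pi\le Cn^{A+1}\int e^\ell\,d\Pi .$$
So again $\Pi_X(G)\le Cn^{-2}$ for large $C_1$.

Put $\mu^\sharp=\max_{I\in\mathcal D_L}K\mu(I)$, which is finite. Then $\mu(\psi^2)\le C\mu^\sharp$. A union bound over ψ and the sign, together with Lemma 4 for histogram priors, gives whp
$$\nu_l^*\le C\tau(1+\mu^\sharp)+C\kappa2^{-l/2}/n\qquad(l<L).$$
Apply (6) with q = 1 to $\nu=N-\mu$, and use Lemma 1. We obtain
$$\mu^\sharp\le C+C\sqrt K\tau(1+\mu^\sharp)+CL\kappa/n.$$
By (2), this forces $\mu^\sharp\le C$. The first two claims follow.

For the last claim take $h=(\pm\tau e_j,0)$. When $\mu^\sharp\le C$, the difference in (4) is at least $\pm n\tau\Delta_j-Cn\tau^2$. For θ near $\theta_0$, the prior ratio is bounded below. Thus (5) and Lemma 3 give $|\Delta_j|\le C\tau$ whp. ∎

Put
$$H=\lambda_0S_0^{\theta_0}-\lambda S_0^\theta,\qquad\varepsilon_l=2^{l/2}\tau+l\kappa/n .$$
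Then $\nu(f)=M(f)+\int fH$, and $\varepsilon_L\le C\sqrt K\tau\to0$. By Lemmas 1 and 5 and (6), whp
$$\Big|\int_IqH\Big|\le C|I|\,\|q\|_I\,\varepsilon_l\tag{13}$$
simultaneously for all $1\le l\le L$, all $I\in\mathcal D_l$ and all polynomials q.

**Lemma 6.** For all five priors, whp $\|r\|_\infty\le R$ for a constant R. Moreover, whp, for every $I\in\mathcal D_l$ with $1\le l\le L$ on which r is a polynomial,
$$\|r-r_0\|_I\le C(\varepsilon_l+a_l+|\theta-\theta_0|).$$

*Proof.* If $y_1,y_2$ range over a compact subset of $(0,\infty)$, then $x(y_1e^x-y_2)\ge c|x|-C$ for all real x. Hence $-rH\ge c|r|-C$. Taking $q=r$ on $I\in\mathcal D_L$ in (13) gives $c\|r\|_I-C\le C\varepsilon_L\|r\|_I$. This proves the first claim.

For the second, let $f\in\mathcal V_l$ attain $a_l$, and take $q=r-f$ on I. The functions r and f are bounded, so $q(e^r-e^f)\ge cq^2$ and
$$-H=(e^r-e^f)S_0^\theta+O(a_l+|\theta-\theta_0|).$$
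Now (13) gives $c\|q\|_I^2\le C\|q\|_I(\varepsilon_l+a_l+|\theta-\theta_0|)$. ∎

Next we bound the part of the score finer than the grid. Put
$$\rho_b=\sup_t\big|\nu\big((1-P_L)(b1_{[0,t]})\big)\big|.$$

**Lemma 7.** For all five priors and γ-regular b, whp
$$\rho_b\le o_{\mathbb P}(n^{-1/2})+CK^{-\gamma}(\|r-r_0\|_\infty+|\theta-\theta_0|).\tag{14}$$
For the histogram priors we also have whp
$$\rho_1\le o_{\mathbb P}(n^{-1/2})+C(B_K+|\theta-\theta_0|/K).\tag{15}$$

*Proof.* Lemma 1 handles the contribution of M. For (14), bound the contribution of H by $CK^{-\gamma}\|H\|_\infty$, using (7).

For (15), the function $\phi=(1-P_L)1_{[0,t]}$ is supported on a single cell I and has bounded sup-norm and variation. Write $H=H_1+H_2+H_3$, where
$$H_1=(\lambda_0-P_L\lambda_0)S_0^{\theta_0},\qquad H_2=(P_L\lambda_0-\lambda)S_0^{\theta_0},\qquad H_3=\lambda(S_0^{\theta_0}-S_0^\theta).$$
The primitive of $\lambda_0-P_L\lambda_0$ is $\Lambda_0-\mathcal J_K\Lambda_0$. Integration by parts therefore gives $|\int\phi H_1|+|\int_IH_1|\le CB_K$. Also $\int_I|H_3|\le C|\theta-\theta_0|/K$. Finally, $H_2$ has constant sign on I, so
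$$\int_I|H_2|\le\Big|\int_IH\Big|+\Big|\int_IH_1\Big|+\int_I|H_3|.$$
By (13), $|\int_IH|\le C\tau/\sqrt K=o(n^{-1/2})$. ∎

**Proof of Theorem 2.** For any of the five priors, (7) with b = 1 and Lemma 5 give whp
$$\sup_t|\nu[0,t]|\le C(\tau+\kappa/n)+\rho_1.\tag{16}$$
By (9), $|\nu(\bar Z^\theta)|$ obeys the same bound up to a constant. Combining (3), (10), Lemma 5 and (1), we get $|\theta-\theta_0|\le C(\tau+\kappa/n+\rho_1)$.

For a histogram prior, insert (15) and absorb the term $|\theta-\theta_0|/K$. This gives
$$|\theta-\theta_0|\le C(\tau+\kappa/n+B_K)\le C(\sqrt K\tau+a_L).$$
Lemma 6 with l = L completes the proof. ∎

We record two further consequences. For (SS), (14) gives $\rho_b=o_{\mathbb P}(n^{-1/2})$ for every γ-regular b, because r is bounded and $K^{-\gamma}=o(n^{-1/2})$. Therefore
$$|\theta-\theta_0|\le C\tau\quad\text{whp under (SS).}\tag{17}$$
For all five priors, the right side of (16) tends to zero. So (3), (8) and (9) give
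$$\|\Lambda-\Lambda_0\|_\infty=o_{\mathbb P}(1).\tag{18}$$

## 6. The Gaussian limit

**Proposition 8.** Let b be γ-regular. Suppose that $\kappa=o(\sqrt n)$ and $\rho_1+\rho_b=o_{\mathbb P}(n^{-1/2})$. Then BvM(b) holds, and the θ-marginal converges in total variation.

This proposition implies Theorem 3(a), by the remark before (17). It also implies all the positive statements of Theorem 1. Indeed, under the conditions there, $|\theta-\theta_0|\le C\tau$ whp, so (15) gives $\rho_1=o_{\mathbb P}(n^{-1/2})$. For part (c), (14) and Theorem 2 give $\rho_b=o_{\mathbb P}(n^{-1/2})$.

*Proof.* **Step 1: finitely many scores.** By Lemmas 3 and 6 and (18), we can choose $\epsilon_n\to0$ with $\sqrt n\epsilon_n\to\infty$ such that whp η belongs to
$$G_n^0=\{|\theta-\theta_0|+\|\Lambda-\Lambda_0\|_\infty\le\epsilon_n,\ \|r\|_\infty\le R\}.$$
Define $G_n$ in the same way, with $2\epsilon_n$ and 2R.

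Fix J, $u\in\mathbb R^p$ and $g\in\mathcal V_J$, and put $h=(u,g)/\sqrt n$. For large n we have $G_n+h\supset G_n^0$, so $\Pi_X(G_n+h)\to1$ in probability. By (4), uniformly on $G_n$,
$$\ell(\eta+h)-\ell(\eta)=\sqrt n\{u'\Delta+\nu(g)\}-\tfrac12v(u,g)+o_{\mathbb P}(1),\tag{19}$$
where
$$v(u,g)=\int(u's_2u+2g\,u's_1+g^2s_0)\,d\Lambda_0=u'\mathcal Iu+\int(g+u'\bar z)^2s_0\,d\Lambda_0 .$$
To see this, expand χ to second order, with total error $O(n^{-1/2})$. Replace $S_j^\theta$ by $s_j$ using (8). Then replace Λ by $\Lambda_0$ by integration by parts, since g and $s_j$ have bounded variation. The derivation of (19) does not use the hypotheses of the proposition.

By Lemma 2(ii), its analogue for (SS), and $\kappa=o(\sqrt n)$, the prior ratio in (5) tends to 1 uniformly on $G_n$. Hence, in probability,
$$\int_{G_n}\exp\big(\sqrt n\{u'\Delta+\nu(g)\}\big)\,d\Pi_X\to e^{v(u,g)/2}.$$
Every subsequence has a further subsequence along which this holds almost surely for a countable dense set of $(u,g)$, and then for all $(u,g)$ by convexity. The continuity theorem for Laplace transforms gives weak convergence, in probability, of the posterior laws:
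$$\sqrt n\big(\Delta,(\nu(g))_{g\in\mathcal V_J}\big)\Rightarrow\big(\xi+\mathbb W(\bar z),(\mathbb W(g))_{g\in\mathcal V_J}\big).\tag{20}$$
Here $\mathbb W$ is Gaussian white noise with $E\,\mathbb W(g)^2=\int g^2s_0\,d\Lambda_0$, and $\xi\sim\mathcal N(0,\mathcal I)$ is independent of $\mathbb W$.

**Step 2: the remaining levels.** Let $G=\{\|r\|_\infty\le R,\ \mu^\sharp\le C\}$, which holds whp. For $\psi\in\Psi_l$ with $l<L_0$, apply (4) and (5) with $h=(0,\pm\psi/\sqrt n)$. On G, the prior ratio is bounded below and $n\mu(\chi(\pm\psi/\sqrt n))\le C$. Therefore
$$\int_Ge^{\sqrt n|\nu(\psi)|}\,d\Pi_X\le C,\qquad\Pi_X\big(G\cap\{\sqrt n\,\nu_l^*>2l\}\big)\le C2^le^{-2l}.$$
Levels $L_0\le l<L$ occur only for (SS). There Lemma 5 gives $\sqrt n\,\nu_l^*\le C\sqrt{\log n}\le Cl$.

So $\sqrt n\,\nu_l^*\le Cl$ for all $J\le l<L$, with $\mathbb P$-probability at least $1-Ce^{-J}-o(1)$. On this event, (7) gives
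$$\sup_t\sqrt n\,\big|\nu\big((1-P_J)(b1_{[0,t]})\big)\big|\le C\sum_{l\ge J}l\,2^{-(\gamma-1/2)l}+\sqrt n\,\rho_b.\tag{21}$$
The same holds with 1 in place of b. By (9), these bounds extend, up to a constant, to the random functions $b1_{[0,t]}/S_0^\theta$ and $\bar Z^\theta$.

**Step 3: inversion.** Put $f_t=b1_{[0,t]}/s_0$. Consider
$$\Xi_n=\sqrt n\Big(\Delta-\nu(\bar Z^\theta),\ \big(\nu(b1_{[0,t]}/S_0^\theta)\big)_{t}\Big),\qquad\Xi_{n,J}=\sqrt n\Big(\Delta-\nu(P_J\bar z),\ \big(\nu(P_Jf_t)\big)_t\Big).$$
By Step 2, inserting $P_J$ inside ν in $\Xi_n$ causes an error that vanishes in probability as $n\to\infty$ and then $J\to\infty$. For fixed J, the coefficients of $P_J\bar Z^\theta$ and $P_J(b1_{[0,t]}/S_0^\theta)$ converge to those of $P_J\bar z$ and $P_Jf_t$, uniformly in t. The finitely many scores they multiply are tight by (20). Hence, for every ε > 0,
$$\lim_{J\to\infty}\limsup_{n\to\infty}\mathbb P(\|\Xi_n-\Xi_{n,J}\|>\epsilon)=0 .$$

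By (20), the posterior law of $\Xi_{n,J}$ converges to that of $(\xi+\mathbb W(\bar z-P_J\bar z),(\mathbb W(P_Jf_t))_t)$. As $J\to\infty$, this converges uniformly in t to $(\xi,(\mathbb W(f_t))_t)$. This follows from the coefficient bound behind (7), applied to the γ-regular function $b/s_0$, and from $E\max_{\psi\in\Psi_l}|\mathbb W(\psi)|\le C\sqrt{l+1}$. So the posterior law of $\Xi_n$ converges to that of $(\xi,(\mathbb W(f_t))_t)$ in the bounded-Lipschitz metric, in probability.

By (3), the first component of $\Xi_n$ is $\sqrt nU(\theta)$. By (10), $\sqrt n(\theta-\hat\theta)=-\mathcal I^{-1}\sqrt nU(\theta)+o_{\mathbb P}(1)$. The second identity in (3) and (8) give, uniformly in t,
$$\begin{aligned}\int_0^tb\,d(\Lambda-\hat\Lambda)&=\int_0^tb\Big(\frac1{S_0^\theta}-\frac1{S_0^{\hat\theta}}\Big)dN-\nu\big(b1_{[0,t]}/S_0^\theta\big)\\&=-(\theta-\hat\theta)'\int_0^tb\,\bar z\,d\Lambda_0-\nu\big(b1_{[0,t]}/S_0^\theta\big)+o_{\mathbb P}(n^{-1/2}).\end{aligned}$$
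The vector $\mathbb V=-\mathcal I^{-1}\xi$ has law $\mathcal N(0,\mathcal I^{-1})$. The process $-\mathbb W(f_t)$ is independent of it and has the law of $\int_0^tb\sqrt{\lambda_0/s_0}\,d\mathbb B$. This proves BvM(b).

**Step 4: total variation.** Let $\Gamma_n$ be the posterior law of $\sqrt n(\theta-\hat\theta)$. For $h=(u,0)/\sqrt n$, let $\varrho_n$ be the integrand in (5) multiplied by $1_{G_n}$. For every set E, (5) gives
$$\Pi_X(E)-\Pi_X(E+h)\le\int(1-\varrho_n)_+\,d\Pi_X .$$
By Step 1, $\log\varrho_n$ is asymptotically $\mathcal N(-v/2,v)$ under the posterior, with $v=v(u,0)\le C|u|^2$. So the total variation distance between $\Gamma_n$ and its translate by u is at most $C|u|+o_{\mathbb P}(1)$.

Averaging over $u\sim\mathcal N(0,\epsilon^2I_p)$ and using dominated convergence, we get
$$\limsup_nE\|\Gamma_n-\Gamma_n*\mathcal N(0,\epsilon^2I_p)\|_{TV}\le C\epsilon .$$
For fixed ε, weak convergence and Scheffé's lemma show that the convolution tends to $\mathcal N(0,\mathcal I^{-1}+\epsilon^2I_p)$ in total variation. Let $\epsilon\to0$. ∎

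## 7. Necessity in Theorem 1

Assume that BvM(1) holds for a histogram prior.

**The condition $\sqrt nB_K\to0$.** The maps $\Phi_K(x)=1\wedge\|x-\mathcal J_Kx\|_\infty$ are bounded and 2-Lipschitz. Since $\mathbb G_1$ has continuous paths, $E\Phi_K(\mathbb G_1)\to0$. Every posterior draw satisfies $\Lambda=\mathcal J_K\Lambda$, so
$$\Phi_K\big(\sqrt n(\Lambda-\hat\Lambda)\big)=1\wedge\sqrt n\|(1-\mathcal J_K)\hat\Lambda\|_\infty .$$
BvM(1) therefore gives $\sqrt n\|(1-\mathcal J_K)\hat\Lambda\|_\infty\to0$ in probability. In the same way, (1) gives $\sqrt n\|(1-\mathcal J_K)(\hat\Lambda-\Lambda_0)\|_\infty\to0$. Hence $\sqrt nB_K\to0$.

**The condition $K=o(\sqrt n)$ for (IG).** Suppose that $K\ge c_0\sqrt n$ along a subsequence, and that $\lambda_0$ is not almost everywhere equal to $\alpha_0/\alpha_1$. Then there are a dyadic interval I and a choice $g=\pm1_I$ such that
$$d:=\int g(\alpha_0-\alpha_1\lambda_0)>0 .$$
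For fixed s > 0, uniformly on $G_n$,
$$\log\pi(r+sg/\sqrt n)-\log\pi(r)=\frac{sK}{\sqrt n}\,(d+o(1)).$$
Along the subsequence, (5) and (19) give
$$\int_{G_n}e^{s\sqrt n\,\nu(g)}\,d\Pi_X\le\exp\big(\tfrac12s^2v(0,g)-\tfrac12sc_0d\big)+o_{\mathbb P}(1).\tag{22}$$
Fix s so small that the exponential on the right is less than 1.

On the other hand,
$$\nu(g)=-\int gS_0^{\hat\theta}\,d(\Lambda-\hat\Lambda)-(\theta-\hat\theta)'\Big(\int gs_1\,d\Lambda_0+o_{\mathbb P}(1)\Big).$$
By (9), the first term is a data-dependent linear functional of $\Lambda-\hat\Lambda$, with norm at most C. So, by BvM(1), the posterior law of $\sqrt n\,\nu(g)$ is within bounded-Lipschitz distance $o_{\mathbb P}(1)$ of a *centred* normal law with bounded variance.

Under any such normal law, $e^{sx}$ has mean at least 1. Truncating $e^{sx}$ at a large constant changes this mean by a uniformly small amount. Since $\Pi_X(G_n)\to1$, the left side of (22) is at least $1-o_{\mathbb P}(1)$. This contradiction completes the proof of Theorem 1. ∎

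## 8. Adaptation: proof of Theorem 3(b)

Taylor's theorem gives $a_l\le C2^{-\beta l}$. Fix a small ε > 0. Choose J with $2^J\asymp(n/\log n)^{1/(2\beta+1)}$, with a constant large enough that
$$a_l\le\epsilon2^{l/2}\tau\qquad\text{for all }l\ge J.\tag{23}$$
For large n we have $L_0\le J<L$. We show that $r\in\mathcal V_J$ whp. Lemma 6 at level J and (17) then give the theorem.

**The noise.** The function $\omega=\lambda_0s_0$ is positive and continuous on [0,1], because $T^c$ has no atom in [0,1). Let $\omega_I$ be its value at the midpoint of I. By (8), $\lambda_0S_0^{\theta_0}=\omega_I+o_{\mathbb P}(1)$ on I, uniformly over dyadic intervals I of level at least J.

For each I of level $J\le l<L$, take an ε-net of the unit sphere of $\mathcal W_I$, with cardinality depending only on m and ε. Apply (11) to its elements with $v=(1+\epsilon)\omega_I$ and $x=(1+\epsilon)\sqrt{2\omega_I}\,\tau$. For large n each probability is at most $2/n$, and there are $O(K)=o(n)$ elements in all. Hence whp
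$$|M(w)|\le\frac{1+\epsilon}{1-\epsilon}\sqrt{2\omega_I}\;\tau\|w\|_2\quad\text{for all such }I\text{ and all }w\in\mathcal W_I.\tag{24}$$

**Deleting a block.** Let G be the set of parameters on which the conclusions of Lemma 6 and (17) hold. For $I\in\mathcal D_l$ with $J\le l<L$, write w for the projection of r onto $\mathcal W_I$. Let $E_I$ be the set of $\eta\in G$ for which $w\ne0$, while the projections onto $\mathcal W_{I'}$ vanish for all dyadic $I'\subsetneq I$. Every $\eta\in G$ with $r\notin\mathcal V_J$ lies in some $E_I$.

Let $\eta\in E_I$. Then $q=r-w$ is a polynomial on I, and r is a polynomial on each half of I. By Lemma 6, (17) and (23), $\|r-r_0\|_I\le C2^{l/2}\tau$.

Let $f\in\mathcal V_l$ attain $a_l$. Since w is also the projection of $r-f$ onto $\mathcal W_I$,
$$\|w\|_\infty+\|q-r_0\|_I\le C2^{l/2}\tau\le C\sqrt K\tau\to0.\tag{25}$$
We have the exact identity
$$\frac{\ell(\theta,r)-\ell(\theta,r-w)}n=M(w)+\int_Iw\,(\lambda_0S_0^{\theta_0}-e^qS_0^\theta)-\int_I\chi(w)\,e^qS_0^\theta.\tag{26}$$

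The following estimates are uniform in I and in $\eta\in E_I$. By (17), (25) and $J\to\infty$, on I we have
$$\lambda_0S_0^{\theta_0}-e^qS_0^\theta=\omega_I(r_0-q)+o_{\mathbb P}(2^{l/2}\tau),\qquad e^qS_0^\theta=\omega_I+o_{\mathbb P}(1).$$
The function w is orthogonal to polynomials on I, and $\|w\|_1\le2^{-l/2}\|w\|_2$. So (23) gives
$$\Big|\int_Iw(r_0-q)\Big|=\Big|\int_Iw(r_0-f)\Big|\le\epsilon\tau\|w\|_2 .$$
Together with (24), these estimates show that whp the right side of (26) is at most
$$(\sqrt{2\omega_I}+C_0\epsilon)\,\tau\|w\|_2-\tfrac12(1-\epsilon)\,\omega_I\|w\|_2^2\le(1+C_1\epsilon)\tau^2 .$$
The constants $C_0,C_1$ do not depend on ε. Thus
$$e^{\ell(\theta,r)}\le n^{1+C_1\epsilon}\,e^{\ell(\theta,r-w)}\quad\text{on }E_I .$$

**Posterior odds.** Under the prior, w is independent of $(\theta,r-w)$. Therefore
$$\int_{E_I}e^\ell\,d\Pi\le n^{1+C_1\epsilon}\,\frac{\Pi(w\ne0)}{\Pi(w=0)}\int_{\{w=0\}}e^\ell\,d\Pi .$$
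It follows that $\Pi_X(E_I)\le2m\,n^{1+C_1\epsilon-A}$. There are fewer than n intervals I. Choose ε so that $C_1\epsilon<A-2$. Then $\sum_I\Pi_X(E_I)\to0$ in probability, so $r\in\mathcal V_J$ whp. ∎

## References

1. B. Alpert. A class of bases in L² for the sparse representation of integral operators. *SIAM J. Math. Anal.* 24 (1993).
2. P. K. Andersen and R. D. Gill. Cox's regression model for counting processes: a large sample study. *Ann. Statist.* 10 (1982).
3. I. Castillo. A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* 152 (2012).
4. I. Castillo. On Bayesian supremum norm contraction rates. *Ann. Statist.* 42 (2014).
5. I. Castillo and R. Mismer. Spike and slab Pólya tree posterior distributions: adaptive inference. arXiv:1911.12106.
6. I. Castillo and R. Nickl. On the Bernstein–von Mises phenomenon for nonparametric Bayes procedures. *Ann. Statist.* 42 (2014).
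7. I. Castillo and J. Rousseau. A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43 (2015).
8. I. Castillo and S. van der Pas. Multiscale Bayesian survival analysis. *Ann. Statist.* 49 (2021).
9. M. Hoffmann, J. Rousseau and J. Schmidt-Hieber. On adaptive posterior concentration rates. *Ann. Statist.* 43 (2015).
10. Y. Kim. The Bernstein–von Mises theorem for the proportional hazard model. *Ann. Statist.* 34 (2006).
11. Z. Naulet. Adaptive Bayesian density estimation in sup-norm. *Bernoulli* 28 (2022).
12. B. Y.-C. Ning and I. Castillo. Bayesian multiscale analysis of the Cox model. *Bernoulli* 30 (2024); arXiv:2205.12489.
13. K. Ray. Adaptive Bernstein–von Mises theorems in Gaussian white noise. *Ann. Statist.* 45 (2017).
14. P. Rosa. Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939 (2026).
15. L. Schwartz. On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4 (1965).
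16. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer (2009).
17. S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. *Ann. Statist.* 23 (1995).
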